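\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{booktabs,array}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Cox Rings of Calabi--Yau hypersurfaces by partial fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}
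\maketitle

\begin{abstract}
Artebani, Laface and Ugaglia computed the Cox ring of a general anticanonical hypersurface in a smooth toric Fano variety for four configurations of primitive pairs. We give a short proof of their theorem. Two configurations, including the Pfaffian one, follow from a partial fraction decomposition, and the other two from Hartogs extension. No saturation, normality criterion or structure theorem for Pfaffian ideals is needed. We also prove their criterion for the birational automorphism group to be infinite, without case distinctions or numerical examples.
\end{abstract}

\begingroup
\renewcommand{\thefootnote}{}
\footnotetext{\textit{2020 Mathematics Subject Classification.} Primary 14C20, 14M25; Secondary 14J32, 14E07.

\textit{Key words and phrases.} Cox rings, Calabi--Yau hypersurfaces, primitive pairs, unprojection, genus one fibrations.}
\endgroup

\section*{Introduction}

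A smooth projective variety with free finitely generated class group is a Mori dream space exactly when its Cox ring is finitely generated~\cite{hk}. For a toric variety this ring is a polynomial ring. A hypersurface in it, even one with the same class group, can have sections that do not come from the ambient space, and its Cox ring may need infinitely many generators.

Artebani, Laface and Ugaglia~\cite{alu} studied this question for anticanonical hypersurfaces in smooth toric Fano varieties. Throughout, $\Delta$ is a smooth Fano polytope of dimension $n\ge3$ with vertices $v_1,\dots,v_r$. We write $Z=\mathbb P_\Delta$ for its toric variety and $S=\K[x_1,\dots,x_r]$ for the Cox ring of $Z$. The hypersurface
\[
X=\{f=0\}\in|-K_Z|
\]
is general, and very general when $n=3$. The field $\K$ is algebraically closed of characteristic zero, and as usual uncountable whenever we say ``very general''. Two vertices form a \emph{primitive pair} if no facet of $\Delta$ contains both.

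Our main purpose is a simpler proof of the following theorem.

\begin{introthm}[{\cite[Thm.~1]{alu}}]\label{thm:1}
Suppose that one row of the table below lists all the primitive pairs of $\Delta$, with their sums. Then $f$ has the indicated form and $\cR(X)$ has the indicated presentation. In particular, $X$ is a Mori dream space.
\begin{center}
\footnotesize\upshape
\setlength{\tabcolsep}{4pt}
\begin{tabular}{c|c|c|c}
\toprule
& Relations & $f$ & $\cR(X)$\\
\midrule
(i) & $v_1+v_2=v_3$ & $f_1x_1+f_2x_2$ &
$\dfrac{S[s]}{\langle f_2-sx_1,\ f_1+sx_2\rangle}$\\[14pt]
(ii) & $v_1+v_2=0$ & $f_1x_1^2+f_2x_1x_2+f_3x_2^2$ &
$\dfrac{S[s_1,s_2]}{\langle f_3-x_1s_1,\ f_2+x_1s_2+x_2s_1,\ f_1-x_2s_2\rangle}$\\[14pt]
(iii) & $\begin{array}{l}v_1+v_2=0\\ v_1+v_4=v_3\\ v_2+v_3=v_4\end{array}$ &
$f_1x_1^2x_3+f_2x_1x_2+f_3x_2^2x_4$ &
$\dfrac{S[s_1,s_2]}{\langle f_3-x_1s_1,\ f_2+x_1x_3s_2+x_2x_4s_1,\ f_1-x_2s_2\rangle}$\\[20pt]
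(iv) & $\begin{array}{l}v_1+v_2=v_5\\ v_3+v_4=v_6\end{array}$ &
$\begin{array}{c}f_1x_1x_3+f_2x_1x_4\\ {}+f_3x_2x_3+f_4x_2x_4\end{array}$ &
$\dfrac{S[s_1,s_2]}{\left\langle\begin{array}{c}
f_1f_4-f_2f_3+s_1s_2,\\
x_2s_2+x_3f_1+x_4f_2,\ \ x_1s_2-x_3f_3-x_4f_4,\\
x_1f_2+x_2f_4-x_3s_1,\ \ x_1f_1+x_2f_3+x_4s_1
\end{array}\right\rangle}$\\
\bottomrule
\end{tabular}
\end{center}
\end{introthm}

Any homogeneous decomposition of $f$ of the indicated form may be used, and the new variables have the degrees that make the relations homogeneous. In (iv) we allow $v_5=v_6$.

Presentations of types (i) and (ii) were found by Ottem~\cite{ott} for hypersurfaces in $\mathbb P^1\times\mathbb P^m$, and reproved cohomologically by Pollock, Ito and Szendr\H{o}i~\cite{pis}. Herrera, Laface and Ugaglia~\cite[Thm.~2]{hlu} obtained them, under a codimension hypothesis, for toric varieties with a single primitive pair. The proof of Theorem~\ref{thm:1} in~\cite{alu} uses the generation criterion of~\cite{hlu}. It must therefore show that each ideal in the table is saturated and has a normal quotient. This is done by Serre's criterion. Case (iv) also requires the Buchsbaum--Eisenbud theorem and a study of the components of the Pfaffian scheme over the irrelevant locus.

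In cases (i) and (iv) we do not study the scheme defined by the relations at all. An element of $\cR(X)$ is a rational function on the affine hypersurface $V(f)$, with poles only along certain linear subspaces, one for each primitive pair. The leading coefficient of each pole is a polynomial, so the poles can be subtracted off one at a time, as for rational functions of one variable. This gives a unique normal form (Proposition~\ref{prop:pf}), and the relations in the table are the rules for reducing to it. In cases (ii) and (iii) we keep from~\cite{alu} the use of a dimension count on a complete intersection, and conclude directly by Hartogs extension.

The fractions we use are those of~\cite{hlu,alu}. In (i) and (iv) they are Kustin--Miller unprojection variables~\cite{pr}. Pole orders along an unprojection divisor appear in~\cite{pap}, and the unprojection of several divisors at once is studied in~\cite{np}.

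We also shorten the proof of the second main result of~\cite{alu}.

\begin{introthm}[{\cite[Thm.~2]{alu}}]\label{thm:2}
Suppose that four distinct vertices of $\Delta$ satisfy $v_1+v_2=0$ and $v_3+v_4\in\{0,v_1\}$. Then $\Bir(X)$ has infinite image in $\operatorname{GL}(N^1(X)_{\mathbb R})$, and $X$ is not a Mori dream space.
\end{introthm}

The proof in~\cite{alu} has six cases. Three are settled by computing matrices of involutions. The other three use translations in a genus one fibration, together with explicit elliptic curves over $\mathbb Q$ of rank one. We use their fibration in every case and determine the Picard group of its generic fiber by an argument of Shioda--Tate type. Related computations of Mordell--Weil groups of toric hypersurface fibrations occur in the physics literature; see~\cite{kmopr}. The low-dimensional classification and the result on the cone conjecture in~\cite{alu} are not reconsidered here.

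Section~\ref{sec:1} lists the standard facts we use, and Section~\ref{sec:2} establishes the partial fraction decomposition. The two theorems are proved in Sections~\ref{sec:3} and~\ref{sec:4}. No result of~\cite{alu} or~\cite{hlu} is used in their proofs.

\section{Preliminaries}\label{sec:1}

We begin with two properties of the polynomial $f$, then recall two classical theorems and a form of Bertini's theorem for monomial linear systems. For toric geometry we refer to~\cite[Ch.~3--6]{cls}.

\subsection{Primitive pairs and anticanonical monomials}

The vertices of each facet of $\Delta$ form a basis of the lattice $N$. The sum of a primitive pair is either zero or a vertex~\cite{bat}. The divisor $-K_Z$ is very ample, so $X$ is smooth and irreducible.

The polynomial $f$ is a general linear combination of the monomials $\prod x_i^{a_i}$ with $a_i=\langle m,v_i\rangle+1\ge0$, where $m$ lies in the dual lattice. Their exponents satisfy
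\begin{equation}\label{eq:exp}
a_i+a_j=2\ \text{ if } v_i+v_j=0,
\qquad
a_i+a_j=a_k+1\ \text{ if } v_i+v_j=v_k.
\end{equation}
Taking for $m$ the linear form equal to $-1$ on a facet, we see that
\begin{equation}\label{eq:facet}
f\notin\langle x_i,x_j\rangle\quad\text{if $v_i$ and $v_j$ lie on a common facet.}
\end{equation}

\subsection{Two classical theorems}

\begin{description}
\item[Lefschetz.] Restriction $\Cl(Z)\to\Cl(X)$ is an isomorphism. For $n\ge4$ this holds for a general very ample divisor on any smooth projective variety~\cite{rs1}. For $n=3$ it holds for a very general very ample divisor $X$ if $K_Z+X$ is globally generated~\cite{rs2}, and here $K_Z+X\sim0$.

\item[Hartogs.] Let $W$ be an open subscheme of a complete intersection in affine space, and let $E\subseteq W$ be closed of codimension at least two. Then $\cO(W)=\cO(W\setminus E)$. This holds because $W$ is Cohen--Macaulay~\cite[\S5.10]{ega}. It does not require $W$ to be reduced or irreducible.
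\end{description}

\subsection{A Bertini lemma}

\begin{lemma}\label{lem:bertini}
Let $V_1,\dots,V_c$ be finite-dimensional spaces of polynomials on $\K^d$, each spanned by monomials, and let $(g_1,\dots,g_c)\in\prod V_k$ be general. Suppose that, for every set $J$ of variables with $0\le|J|<c$, at most $|J|$ of the $g_k$ belong to the ideal $\langle J\rangle$. Then $V(g_1,\dots,g_c)$ has codimension at least $c$.
\end{lemma}

\begin{proof}
The points whose vanishing coordinates are exactly those in a set $J$ form a stratum of codimension $|J|$ in $\K^d$. If $g_k\notin\langle J\rangle$, then some monomial of $V_k$ has no zero on this stratum. Hence vanishing at a given point of the stratum imposes at least $c-|J|$ independent linear conditions on $\prod V_k$. The incidence variety in $\K^d\times\prod V_k$ therefore has codimension at least $c$, and so does its general fiber over $\prod V_k$.
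\end{proof}

For $c=2$ the hypothesis says that $g_1,g_2$ are nonzero and that no variable divides both. In all our applications the coefficients of $g_1,\dots,g_c$ are disjoint sets of coefficients of $f$, so the tuple is general.

\section{Cox rings and partial fractions}\label{sec:2}

Here we identify $\cR(X)$ with a ring of rational functions with prescribed polar locus, and then expand these functions in partial fractions.

\subsection{The Cox ring as a ring of functions}

The irrelevant locus $\Irr(Z)\subseteq\K^r$ is a union of coordinate subspaces of codimension at least two. Its components of codimension two are the subspaces $V(x_i,x_j)$ given by the primitive pairs. Let $L$ be their union and put $Y=\Spec S/\langle f\rangle$. By~\eqref{eq:exp} we have $L\subseteq Y$.

The quotient map $p\colon\K^r\setminus\Irr(Z)\to Z$ is a torsor under a torus, and is the relative spectrum of $\bigoplus_{D\in\Cl(Z)}\cO_Z(D)$. Thus $p^{-1}(X)=Y\setminus\Irr(Z)$ is smooth and irreducible. It is dense in the hypersurface $Y$, so $Y$ is integral. By Lefschetz, the ring of functions on $p^{-1}(X)$ is $\cR(X)$. The components of $\Irr(Z)$ not contained in $L$ meet $Y$ in codimension at least two, so Hartogs gives
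\begin{equation}\label{eq:cox}
\cR(X)=\cO(Y\setminus L).
\end{equation}
This is the form that~\cite[Thm.~1]{hlu} takes in our setting.

\subsection{The partial fraction decomposition}

In this subsection we assume:
\begin{equation}\tag{$*$}\label{eq:star}
\parbox{0.8\textwidth}{the primitive pairs are pairwise disjoint, and the sum of each is a vertex that belongs to no primitive pair.}
\end{equation}
For $j=1,\dots,\ell$, let $y_j,z_j$ be the two variables of the $j$-th pair. Let $S_j\subseteq S$ be the polynomial ring in the other $r-2$ variables, which is the coordinate ring of the prime divisor $L_j=V(y_j,z_j)$ of $Y$. Choose any decomposition $f=g_jy_j+h_jz_j$ and set
\[
\sigma_j=\frac{h_j}{y_j}=-\frac{g_j}{z_j}\in\cO(Y\setminus L_j).
\]

\begin{proposition}\label{prop:pf}
Under~\eqref{eq:star}, every element of $\cR(X)$ can be written uniquely as a finite sum
\begin{equation}\label{eq:pf}
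c_0+\sum_{j=1}^{\ell}\sum_{e\ge1}c_{j,e}\,\sigma_j^e,
\qquad c_0\in S/\langle f\rangle,\quad c_{j,e}\in S_j.
\end{equation}
\end{proposition}

\begin{proof}
Let $L_j^\circ$ be obtained from $L_j$ by removing $V(g_j,h_j)$ and the other $L_i$. We claim that $L_j\setminus L_j^\circ$ has codimension at least two in $L_j$. For $L_i\cap L_j$ this holds because the pairs are disjoint. Let $v_k$ be the sum of the $j$-th pair, and let $\bar g_j,\bar h_j\in S_j$ be the restrictions of $g_j,h_j$ to $L_j$. By~\eqref{eq:exp}, the terms of $f$ not involving $x_k$ are exactly those of degree one in $y_j,z_j$, so
\[
f|_{x_k=0}=\bar g_jy_j+\bar h_jz_j.
\]
By~\eqref{eq:facet} and~\eqref{eq:star}, no variable divides this polynomial. Hence $\bar g_j,\bar h_j$ are nonzero and no variable divides both. Lemma~\ref{lem:bertini} proves the claim.

At a point of $L_j^\circ$ we have $df=g_j\,dy_j+h_j\,dz_j\ne0$, so $Y$ is smooth there. Moreover $1/\sigma_j$ is a local equation of $L_j$ in $Y$: use the expression $y_j/h_j$ if $h_j$ is nonzero at the point, and $-z_j/g_j$ otherwise. Therefore, for $0\ne c\in S_j$, the function $c\sigma_j^e$ has a pole of order exactly $e$ along $L_j$ and no other pole. This proves uniqueness.

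Now let $\varphi\in\cO(Y\setminus L)$ have a pole of order $e\ge1$ along $L_j$. Then $\varphi/\sigma_j^e$ is regular at every point of $L_j^\circ$. By the claim, its restriction to $L_j^\circ$ is a polynomial $c\in S_j$. Subtracting $c\sigma_j^e$ from $\varphi$ lowers the order of the pole along $L_j$ and does not affect the other poles. After finitely many steps no pole is left. The remaining function is regular on $Y$ outside codimension two, so it belongs to $S/\langle f\rangle$ by Hartogs.
\end{proof}

\section{Proof of Theorem~\ref{thm:1}}\label{sec:3}

We group the four cases according to whether $\Delta$ has two opposite vertices. In each case $I$ denotes the ideal in the table. The isomorphisms below fix the $x_i$ and send the new variables to homogeneous fractions, so they respect the gradings.

\subsection{Cases (i) and (iv)}

Condition~\eqref{eq:star} holds, and $f$ has the stated form by~\eqref{eq:exp}. In case (i) there is one fraction, $\sigma_1=f_2/x_1=-f_1/x_2$, and we write $s_1=s$. In case (iv) we take $\{v_3,v_4\}$ as the first pair, so that
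\[
\sigma_1=\frac{x_1f_2+x_2f_4}{x_3}=-\frac{x_1f_1+x_2f_3}{x_4},
\qquad
\sigma_2=\frac{x_3f_3+x_4f_4}{x_1}=-\frac{x_3f_1+x_4f_2}{x_2}.
\]
Here $\sigma_1\sigma_2=f_2f_3-f_1f_4$, because
\[
(x_1f_2+x_2f_4)(x_3f_3+x_4f_4)=x_1x_3(f_2f_3-f_1f_4)+f_4f.
\]
In both cases $I$ is generated by the elements $y_js_j-h_j$ and $z_js_j+g_j$, together with $s_1s_2-(f_2f_3-f_1f_4)$ in case (iv). So $I$ lies in the kernel of the homomorphism
\[
S[s_1,\dots,s_\ell]\longrightarrow\cR(X),\qquad s_j\longmapsto\sigma_j,
\]
which is surjective by Proposition~\ref{prop:pf}.

Modulo $I$, each of the products $y_js_j$, $z_js_j$ and $s_1s_2$ can be replaced by an element of $S$. Each replacement lowers the degree of a term in the variables $s_j$. Hence every polynomial is congruent to one of the form $c_0+\sum c_{j,e}s_j^e$, with $c_0\in S$ and $c_{j,e}\in S_j$. If it lies in the kernel, the uniqueness in Proposition~\ref{prop:pf} gives $c_{j,e}=0$ and $c_0\in\langle f\rangle$. Since
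\[
f=y_1(z_1s_1+g_1)-z_1(y_1s_1-h_1)\in I,
\]
the kernel equals $I$.\qed

\subsection{Cases (ii) and (iii)}

Put $(u,w)=(1,1)$ in case (ii) and $(u,w)=(x_3,x_4)$ in case (iii). By~\eqref{eq:exp},
\[
f=\mu_1f_1+\mu_2f_2+\mu_3f_3,
\qquad
(\mu_1,\mu_2,\mu_3)=(ux_1^2,\ x_1x_2,\ wx_2^2),
\]
with $f_k\in\K[x_3,\dots,x_r]$. In case (iii) the exponents satisfy $a_3-a_4=a_1-1$, so in fact $f_k\in\K[x_3x_4,x_5,\dots,x_r]$. In both cases the common zero set of the $\mu_k$ is $L$.

The generators of $I$ are
\[
E_1=f_1-x_2s_2,\qquad E_2=f_2+ux_1s_2+wx_2s_1,\qquad E_3=f_3-x_1s_1,
\]
and they satisfy $\mu_1E_1+\mu_2E_2+\mu_3E_3=f$. So there is a projection
\[
\pi\colon W=\Spec S[s_1,s_2]/I\longrightarrow Y.
\]
The two equations other than $E_k$ form a linear system in $s_1,s_2$ with determinant $\pm\mu_k$. Where $\mu_k$ is invertible they determine $s_1,s_2$, and $E_k=0$ becomes $f=0$. Thus $\pi$ is an isomorphism of schemes over $Y\setminus L$.

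It suffices to prove that
\begin{equation}\label{eq:dim}
\dim\pi^{-1}(L)\le r-3.
\end{equation}
Indeed, $W\subseteq\K^{r+2}$ then has dimension $r-1$, so it is a complete intersection. Hartogs and~\eqref{eq:cox} give $\cO(W)=\cO(Y\setminus L)=\cR(X)$.

\smallskip
\emph{The component $V(x_1,x_2)$.} Its preimage is $V(f_1,f_2,f_3)\times\K^2\subseteq\K^{r-2}\times\K^2$. We check the hypothesis of Lemma~\ref{lem:bertini} with $c=3$. Since $f|_{x_1=0}=wx_2^2f_3$, it follows from~\eqref{eq:facet} that no variable divides $f_3$. (In case (iii) this argument omits $x_4$, but if $x_4$ divided $f_3$, so would $x_3$.) By symmetry no variable divides $f_1$. Also $f_2\ne0$, as $x_1\cdots x_r$ occurs in $f$. Finally, there is no primitive pair among $v_3,\dots,v_r$, so by~\eqref{eq:facet} no ideal $\langle x_i,x_j\rangle$ with $i,j\ge3$ contains all three $f_k$. The preimage therefore has dimension at most $(r-5)+2$. This settles case (ii).

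\smallskip
\emph{The components $V(x_2,x_3)$ and $V(x_1,x_4)$ in case \textup{(iii)}.} By symmetry we treat only the first, and by the previous step we may assume $x_1\ne0$. Put $\bar f_k=f_k|_{x_3=0}=f_k|_{x_4=0}$. The equations of $W$ become
\[
\bar f_1=\bar f_2=0,\qquad s_1=\bar f_3/x_1,
\]
with $s_2$ free. By~\eqref{eq:facet}, the only variable dividing $f|_{x_4=0}=x_1(\bar f_1x_1x_3+\bar f_2x_2)$ is $x_1$. Hence $\bar f_1,\bar f_2\in\K[x_5,\dots,x_r]$ are nonzero and no variable divides both. By Lemma~\ref{lem:bertini}, this part of $\pi^{-1}(L)$ has dimension at most $(r-4)+1$. This proves~\eqref{eq:dim}, and with it Theorem~\ref{thm:1}.\qed

\subsection{A variant: more than two pairs}

\begin{remark}
The proof of case (iv) applies to any number $\ell$ of pairs satisfying~\eqref{eq:star}. Write $f$ as an $S$-linear combination of the $2^\ell$ products that contain one variable from each pair, and obtain $g_j,h_j$ by collecting terms. Collecting with respect to two pairs gives a decomposition as in (iv), which expresses $\sigma_i\sigma_j$ as a $2\times2$ determinant with entries in $S$. The same reduction then presents $\cR(X)$ with $r+\ell$ generators and $2\ell+\binom{\ell}{2}$ relations, for every $\ell\ge1$.
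\end{remark}

\begin{example}
According to the data in~\cite[App.~A]{alu}, the primitive pairs of the four-dimensional polytope of index $54$ are given by $v_3+v_6=v_2$, $v_4+v_7=v_1$ and $v_5+v_9=v_8$. Finite generation of $\cR(X)$ is proved there by a computer-assisted determination of the effective cone. Since~\eqref{eq:star} holds, we obtain a presentation with twelve generators and nine relations.
\end{example}

\section{Proof of Theorem~\ref{thm:2}}\label{sec:4}

Following~\cite[\S4]{alu}, we use the plane spanned by the four vertices to fiber an open subset of $X$ in curves of genus one. We show that the Picard group of the generic fiber is free of rank at least two. Any nonzero class of degree zero then gives a translation of infinite order.

\subsection{A genus one fibration}

Under either hypothesis, $v_1,\dots,v_4$ positively span a plane $H\subseteq N_{\mathbb R}$. Let $k\ge4$ be the number of vertices of $\Delta$ in $H$, and order them cyclically. Two consecutive ones cannot form a primitive pair, since their sum would be a vertex lying between them. So they span a cone of the fan of $Z$, and these cones cover $H$. Writing $D_i=\{x_i=0\}\subseteq Z$, we get
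\[
U:=Z\setminus\bigcup_{v_i\notin H}D_i\ \simeq\ F\times T,
\]
where $F$ is a smooth projective toric surface with $k$ rays and $T=(\K^*)^{n-2}$.

Let $q\colon X\cap U\to T$ be the projection. Its fiber over $t$ is the hyperplane section of $F_t=F\times\{t\}$ cut by $f$ in the anticanonical embedding of $Z$. Since $K_Z|_{F_t}=K_{F_t}$, the generic fiber $C$ is a smooth curve of genus one over $\K(T)$.

\begin{lemma}\label{lem:pic}
$\Pic(C)\simeq\mathbb Z^{k-2}$.
\end{lemma}

\begin{proof}
Each $D_i$ has dimension at least two, so $D_i|_X$ is a prime divisor by Bertini. By Lefschetz,
\[
\Cl(X\cap U)=\Cl(X)/\langle D_i|_X: v_i\notin H\rangle\simeq\Cl(U)\simeq\Cl(F)\simeq\mathbb Z^{k-2}.
\]
The restriction $\Cl(X\cap U)\to\Pic(C)$ is surjective, and its kernel is generated by the prime divisors that do not dominate $T$. We show that these are principal.

We use the classical fact behind the existence of Lefschetz pencils~\cite[Exp.~XVII]{sga}: in characteristic zero, outside a closed set of hyperplanes of codimension at least two, a hyperplane section of a smooth projective surface is a curve that is smooth or has one ordinary node as its only singularity. On $F_t$ such a curve is integral. Indeed, it is connected, so a decomposition $C'+C''$ would have $C'\cdot C''=1$. But $C'\cdot C''=-C'\cdot(K_{F_t}+C')$ is even by adjunction.

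Thus, for fixed $t$, the polynomials $f$ for which $q^{-1}(t)$ is not an integral curve have codimension at least two. Those vanishing on all of $F_t$ have codimension at least three. Count dimensions in the space of pairs $(t,f)$. For general $f$, the fibers of $q$ are integral curves outside a closed set $B\subseteq T$ of codimension at least two, and two-dimensional fibers occur only in codimension at least three. In particular $q^{-1}(B)$ contains no divisor. A prime divisor not dominating $T$ therefore maps onto a prime divisor $G\subseteq T$, and it equals $q^*G$ because the general fiber over $G$ is integral. It is principal since $\Cl(T)=0$.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:2}}

Since $k-2\ge2$, Lemma~\ref{lem:pic} provides a class $\delta\in\Pic(C)$ of degree zero and infinite order. The curve $C$ is a torsor under its Jacobian, so translation by $\delta$ is an automorphism $\tau$ of $C$. It satisfies
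\[
\tau_*D=D+(\deg D)\,\delta\qquad\text{for all }D\in\Pic(C).
\]
This can be checked over the algebraic closure of $\K(T)$, as extending the ground field is injective on the Picard group of $C$. Hence $\tau_*$ has infinite order on $\Pic(C)$.

Now regard $\tau$ as an element of $\Bir(X)$. Since $X$ is smooth and $K_X\sim0$, birational self-maps of $X$ are isomorphisms in codimension one~\cite[\S3.8]{km}, so they act on $\Cl(X)$. The surjection $\Cl(X)\to\Pic(C)$ commutes with $\tau_*$, so $\tau_*$ has infinite order on $\Cl(X)$. This group is free and finitely generated, and hence is a lattice in $N^1(X)_{\mathbb R}$. The first assertion follows.

If $X$ were a Mori dream space, its effective cone would be a pointed rational polyhedral cone of full dimension~\cite{hk}. Then $\tau_*$ would permute the primitive generators of its extremal rays and would have finite order, a contradiction.\qed

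\end{document}
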